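\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Theory of Thermodynamic Magic-Angle Singularities in
Quasi-One-Dimensional Conductors Beyond Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The resonant part of the free energy of coupled Luttinger liquids in a
transverse magnetic field is calculated near every magic angle
$\tan\theta_{mn}=m/n$. The calculation includes all orders in the
intrachain interaction and the first contributing order in the interchain
hopping. The angles fall into two families. For odd $m+n$, the interaction
generates single-electron hopping along the field, and the free energy has
a maximum of the form $-|\theta-\theta_{mn}|^{(K+1/K)/2-1}$, where $K$ is
the Luttinger parameter. For even $m+n$, a symmetry forbids this hopping,
and the exponent is $(3K+1/K)/2$. The amplitudes and thermal line shapes
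are found explicitly. The first singularity is absent from the known
second-order theory and is much stronger than the one found there. At weak
coupling, its leading logarithm is also obtained for an arbitrary ratio of
the hopping to the cyclotron energy.
\end{abstract}

\maketitle

The magnetic torque on a crystal of (TMTSF)$_2$ClO$_4$ has a fine structure
at special orientations of a field perpendicular to the chains \cite{N}.
These ``magic'' angles, introduced by Lebed \cite{L}, are those at which
the field points from one chain to another. The structure must be present
in the free energy $F$ itself. Landau quantization cannot account for it,
because the orbits are open. Yakovenko \cite{Y} showed that it appears in
the second order of the electron-electron interaction. In that order, all
commensurate directions between the crystal axes behave alike. At zero
temperature, $F$ contains a weak singularity $\delta^2\ln|\delta|$, where
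$\delta$ is the detuning from the magic angle. Since interactions in one
dimension change critical exponents, one may ask what the singularity is
when the interaction is not expanded.

Later thermodynamic calculations, of the specific heat in high tilted
fields \cite{L16} and in the presence of anion ordering \cite{L25}, were
also perturbative in the interaction; see Ref.~\cite{L96} for an account
of this approach. In transport theory, hopping between distant chains has
been postulated \cite{O}, and magic-angle effects have been attributed to
band curvature \cite{LBN} and to incoherence \cite{SCA}. The interchain
conductivity of Luttinger liquids in a field was calculated in
Ref.~\cite{LGG}. The idea used below, that couplings modulated by a field
combine into unmodulated ones, goes back to Korshunov and Larkin
\cite{KL}. It was applied to planar arrays of Luttinger liquids in
Refs.~\cite{SY,KML}. In the present paper, the leading resonant
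combinations are identified for every magic angle of a three-dimensional
array, and their coefficients are calculated exactly in the interaction.
At the angles with odd $m+n$, the leading one produces a singularity that
first appears in the sixth order of the interaction.

Let the chains run along $x$ and occupy the sites ${\bf r}=(j,l)$ of a
square lattice of spacing $b$. An electron has a flavor $f=(\nu,\sigma)$,
where $\nu=\pm$ is the direction of motion and $\sigma=\pm$ is the spin.
The field $H$ makes an angle $\theta$ with the $z$-axis, and
$(q_b,q_c)=(ebH/c)(\cos\theta,\sin\theta)$, with $\hbar=k_B=1$. The
Hamiltonian is $\sum_{\bf r}\hat H_{\bf r}+\hat H_++\hat H_+^\dagger$, where
\begin{equation}
\hat H_+=\sum_{{\bf r},f}\int dx\left[
t_be^{iq_bx}\psi^\dagger_{{\bf r}+(1,0),f}
+t_ce^{-iq_cx}\psi^\dagger_{{\bf r}+(0,1),f}\right]\psi_{{\bf r}f}.
\label{H}
\end{equation}
The terms of $\hat H_+$ will be called forward hops. Each $\hat H_{\bf r}$
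is a Tomonaga-Luttinger Hamiltonian \cite{G} with charge parameter $K$,
spin parameter 1 and short-distance cutoff $a$. Backscattering and umklapp
are omitted. The Zeeman energy is then removed by factors $e^{ip_fx}$ that
are the same on all chains and cancel in (\ref{H}). For now, the charge
and spin velocities both equal $v$. The chain propagator is
\begin{equation}
G_\nu=\langle\psi_f(x,\tau)\psi_f^\dagger(0,0)\rangle
=\frac{a^\alpha}{2\pi\xi|\xi|^\alpha},\qquad
\xi=\frac{v}{\pi T}\sin\pi T\Bigl(\tau-\frac{i\nu x}{v}\Bigr).
\label{G}
\end{equation}
Three exponents will occur:
\begin{equation}
\alpha=\frac{K+K^{-1}-2}{4},\qquad \eta=\frac{K^{-1}-K}{4},\qquad
\gamma=2\alpha+1+K=\frac{3K+K^{-1}}{2}.
\end{equation}
We take $3-2\sqrt2<K<1$, so that $0<\alpha<1$. This is the whole repulsive
range in which interchain hopping is a relevant perturbation.

Fix coprime positive integers $m$ and $n$. Put ${\bf R}=(m,n)$, $N=m+n$, and
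\begin{equation}
q=\frac{ebH}{c\sqrt{m^2+n^2}},\qquad \Omega=vq,\qquad
\delta=mq_b-nq_c,\qquad y=\frac{v\delta}{4\pi T}.
\end{equation}
Thus $\delta=q(m^2+n^2)\sin(\theta_{mn}-\theta)$, where
$\tan\theta_{mn}=m/n$. We assume $qa\ll1$. Let $F$ be the free energy per
chain and unit length. Expand it in $t_b$ and $t_c$, and then expand each
coefficient for $T/\Omega\to0$ at fixed $y$. The terms polynomial in $y$
form a smooth background. The remainder is the resonant part $F_{\rm res}$.

The answer involves sums over paths made of the steps $(1,0)$ and $(0,1)$.
Define $\kappa({\bf r})=nj-ml$. In the rectangle $0\le j\le m$,
$0\le l\le n$, this integer vanishes only at ${\bf 0}$ and ${\bf R}$. Let
\begin{eqnarray}
&&S({\bf r},{\bf r}')=\sum_{{\rm paths}\ {\bf r}\to{\bf r}'}\;
\prod_{\rm interior\ sites}|\kappa|^{\alpha-1}\sgn\kappa,\qquad
S=S({\bf 0},{\bf R}),\label{S}\\
&&W=\sum_{{\bf r}\ne{\bf 0},{\bf R}}|\kappa({\bf r})|^{2\eta-4}
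S({\bf 0},{\bf r})^2S({\bf r},{\bf R})^2,\label{W}
\end{eqnarray}
where the last sum runs over the rectangle. It will be shown that
$F_{\rm res}$ first appears in the order $t_b^{2m}t_c^{2n}$, and that its
leading term is
\begin{eqnarray}
F_{\rm res}&=&-\frac{\lambda^2\Omega^2}{\pi v}\,z_\alpha^{2N-2}S^2\;
Y\Bigl(1+\frac\alpha2,\frac\alpha2\Bigr),\qquad N\ {\rm odd},\label{Fo}\\
F_{\rm res}&=&-\frac{\lambda^2\Omega^2}{2\pi v}\,
\eta^2z_\eta^2z_\alpha^{2N-4}W\;
Y\Bigl(\frac{2+\gamma}4,\frac{2+\gamma}4\Bigr),\qquad N\ {\rm even}.
\label{Fe}
\end{eqnarray}
Here $\lambda=t_b^mt_c^n[(qa/2)^\alpha/\Omega]^N$,
$z_\mu=\Gamma(1-\mu/2)/\Gamma(1+\mu/2)$, and the line shape is
\begin{equation}
Y(h,\bar h)=\Bigl(\frac{4\pi T}{\Omega}\Bigr)^{2h+2\bar h-2}
\frac{\Gamma(1-2\bar h)}{\Gamma(2h)}
\left|\frac{\Gamma(h+iy)}{\Gamma(1-\bar h+iy)}\right|^2 .
\label{Y}
\end{equation}
For $T\ll v|\delta|$, Stirling's formula gives
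$Y=|\delta/q|^{2h+2\bar h-2}\,\Gamma(1-2\bar h)/\Gamma(2h)$. The two
singularities are therefore $|\delta|^{2\alpha}$ and $|\delta|^\gamma$.

The derivation uses the operator product expansion, as in conformal
perturbation theory \cite{OPE}. At $T>0$, each Taylor coefficient of $F$
is an integral of a connected correlator of hops, evaluated for decoupled
chains. Since the charge of each chain is conserved, forward and backward
hops along each axis are equal in number. Choose a length $\ell$ with
$1/q\ll\ell\ll v/T,\,1/|\delta|$. With a smooth partition of unity, group
the hops into clusters of size $\ell$ in the plane $(x,v\tau)$. A cluster
of net displacement $(j,l)$ carries the wave number $jq_b-lq_c$. This is
of order $q$ unless $(j,l)$ is a multiple of ${\bf R}$. Repeated
integration by parts over the position of any other cluster makes its
contribution smaller than every power of $1/q\ell$.

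If all clusters have zero displacement, the angle enters only through
integrals over their interiors. These have Taylor series in $\delta$ and
belong to the background. A resonant term thus needs a cluster whose
displacement is a nonzero multiple of ${\bf R}$. This is first possible in
the order $t_b^{2m}t_c^{2n}$, and then in only one way: the $N$ forward
hops form one cluster, and the $N$ backward hops form another. After the
product of its boson exponentials is expanded, the forward cluster acts as
a term $\sum_ic_i\int dx\,e^{i\delta x}O_i(x)$ in the Hamiltonian. No
proper part of this cluster is resonant. Hence the $c_i$ are oscillatory
integrals that have limits as $q\ell\to\infty$ and are regular in
$\delta/q$. We obtain, per chain and up to background terms,
\begin{equation}
F_{\rm res}=-\sum_{i,k}c_ic_k^*\int dx\int_0^{1/T}d\tau\,e^{i\delta x}
\langle O_i(x,\tau)O_k^\dagger(0,0)\rangle .
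\label{FO}
\end{equation}
The term $(i,k)$ equals $T^{\Delta_i+\Delta_k-2}$ times a function of $y$,
where $\Delta_i$ is the scaling dimension of $O_i$. We must find the
lowest dimensions and the corresponding $c_i$ at $\delta=0$.

Each $O_i$ is a product of operators on different chains. Consider a
factor that adds $P_f$ electrons of flavor $f$ to its chain, and put
$(Q_1,Q_2,Q_3,Q_4)=\sum_f(1,\nu,\sigma,\nu\sigma)P_f$. Its dimension is
\cite{G}
\begin{equation}
\tfrac18\left(Q_1^2/K+KQ_2^2+Q_3^2+Q_4^2\right)
\label{dim}
\end{equation}
plus the number of derivatives. The four $Q$'s have the same parity, and
their sum is divisible by 4. Call the chain odd or even accordingly. An
odd chain contributes at least $(1+\alpha)/2$, with equality only for a
single $\psi$ or $\psi^\dagger$. The forward cluster conserves each flavor
and satisfies $\sum_{\bf r}Q_1({\bf r})\,{\bf r}={\bf R}$. Since $m$ and
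$n$ are not both even, there is an odd chain. Since the total charge is
zero, the number of odd chains is even. Therefore $\Delta_i\ge1+\alpha$.
Up to translations, equality holds only for
\begin{equation}
O=\psi^\dagger_{{\bf R}f}\psi_{{\bf 0}f},
\label{O1}
\end{equation}
which moves one electron along the field.

To find the next operator, suppose that
$0<\Delta_i-1-\alpha\le(1+K)/2$. This excess is less than 1. That excludes
derivatives, four or more odd chains, and odd chains with $|Q_1|\ge3$. It
also excludes even chains with $Q_1\ne0$, each of which costs at least
$(K+1/K)/2$. Among the chains touched by the cluster, one with the
smallest $j+l$ only loses electrons, and one with the largest $j+l$ only
gains them. These must be the two odd chains, and they carry a single
$\psi$ and a single $\psi^\dagger$.

By (\ref{dim}), any other nontrivial factor has either $|Q_2|=2$ and
dimension $(1+K)/2$, or $|Q_2|=4$ and dimension $2K$. Two such factors
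exceed the bound, because $4K>(1+K)/2$ for $K>1/7$. A single factor cannot
have $|Q_2|=4$, because the total $Q_2$ vanishes and the end chains supply
at most 2. The only possibility is
\begin{equation}
O_{\bf r}=\psi^\dagger_{{\bf R}f}\,[\psi_f\psi^\dagger_{f'}]_{\bf r}\,
\psi_{{\bf 0}f'},\qquad\nu'=-\nu,\qquad\Delta=1+\gamma/2 .
\label{O2}
\end{equation}
The bracket is a $2k_F$ density operator on an intermediate chain. We
normalize its correlator to $a^{K-1}/(4\pi^2|\xi|^{1+K})$. Comparison with
(\ref{G}) then gives
$\psi_f(x,\tau)\psi^\dagger_{f'}(0,0)\simeq
(a/|\xi|)^\eta[\psi_f\psi^\dagger_{f'}]$ at short distances.

The coefficients of (\ref{O1}) and (\ref{O2}) can be found exactly because
every forward hop increases $j+l$. The hops of one flavor therefore form
an integer flow without cycles. Such a flow is empty if it has no source,
and it is a single path if it has one unit source and one unit sink. Thus
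(\ref{O1}) is generated only by paths from ${\bf 0}$ to ${\bf R}$, and
(\ref{O2}) only by such paths with one change of flavor at ${\bf r}$. No
chain is visited twice, so no higher correlators of a chain are needed.

The integrals over the separations of successive hops now factorize. An
interior site is crossed at zero frequency and wave number $q\kappa$.
Using the zero-temperature form $\xi=v\tau-i\nu x$ inside the cluster, we
find its factor to be
\begin{eqnarray}
&&\int dx\,d\tau\,e^{-iq\kappa x}G_\nu
=\frac{\nu Z_\alpha}{\Omega}|\kappa|^{\alpha-1}\sgn\kappa,\label{I1}\\
&&\int dx\,d\tau\,e^{-iq\kappa x}(a/|\xi|)^\eta
=\frac{2\pi\eta vZ_\eta}{\Omega^2}|\kappa|^{\eta-2},\label{I2}
\end{eqnarray}
without and with a change of flavor, respectively. Here
$Z_\mu=(qa/2)^\mu z_\mu$. Both formulas follow in polar coordinates from
$\int_0^\infty\rho^{-\mu}J_l(\rho)d\rho
=2^{-\mu}\Gamma(\frac{1+l-\mu}2)/\Gamma(\frac{1+l+\mu}2)$, understood with
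a smooth cutoff at infinity. Both converge at the origin, since $\alpha<1$
and $\eta<\sqrt2$. The $N!$ orderings of the hops cancel the factorial of
the perturbation series. The coefficients of (\ref{O1}) and (\ref{O2}) are
thus
\begin{eqnarray}
w&=&t_b^mt_c^n(-\nu Z_\alpha/\Omega)^{N-1}S,\label{w}\\
U_{\bf r}&=&\pm2\pi\eta v\,t_b^mt_c^n\,\Omega^{-N}Z_\eta Z_\alpha^{N-2}
|\kappa({\bf r})|^{\eta-2}S({\bf 0},{\bf r})S({\bf r},{\bf R}).\label{U}
\end{eqnarray}

For even $N$, the coefficient $w$ vanishes by symmetry. The transformation
\begin{equation}
\psi_{{\bf r}f}(x)\to(-1)^{j+l}\psi^\dagger_{-{\bf r},f}(x)
\label{C}
\end{equation}
leaves both $\sum_{\bf r}\hat H_{\bf r}$ and $\hat H_+$ unchanged. It
multiplies $\sum_{\bf r}\psi^\dagger_{{\bf r}+{\bf R},f}\psi_{{\bf r}f}$ by
$(-1)^{N+1}$. Hence (\ref{O1}) is forbidden for even $N$ at every $\delta$
and in every order of the hopping. The leading operators are then
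(\ref{O2}).

It remains to evaluate (\ref{FO}). The operator (\ref{O1}) comes in four
flavors, each with the correlator
$G_\nu^2=(2\pi)^{-2}a^{2\alpha}\xi^{-2-\alpha}\bar\xi^{-\alpha}$. For each
${\bf r}$, the operator (\ref{O2}) comes in eight pairs of flavors, each
with the correlator $(2\pi)^{-4}a^{\gamma-2}|\xi|^{-2-\gamma}$. Cross
correlators vanish, because these operators carry different charges. The
substitution $\zeta=e^{2\pi T(\nu x/v+i\tau)}$ leads to the complex beta
integral
\begin{equation}
\int d^2\zeta\,\zeta^{A_1-1}\bar\zeta^{\bar A_1-1}
(1-\zeta)^{A_2-1}(1-\bar\zeta)^{\bar A_2-1}
=\frac{\pi\Gamma(A_1)\Gamma(A_2)\Gamma(1-\bar A_1-\bar A_2)}
{\Gamma(1-\bar A_1)\Gamma(1-\bar A_2)\Gamma(A_1+A_2)} .
\end{equation}
Its parameters are $A_1=h+i\nu y$, $\bar A_1=\bar h+i\nu y$, $A_2=1-2h$ and
$\bar A_2=1-2\bar h$, and the substitution supplies a sign
$(-1)^{h-\bar h}$. For $h-\bar h=0$ or 1, the result is
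\begin{equation}
\int dx\int_0^{1/T}d\tau\,e^{i\delta x}\xi^{-2h}\bar\xi^{-2\bar h}
=\frac\pi v\Bigl(\frac q2\Bigr)^{2h+2\bar h-2}Y(h,\bar h),
\label{FT}
\end{equation}
a form familiar from Luttinger-liquid susceptibilities \cite{G}. The
divergence at $\xi=0$ is treated by analytic continuation, which discards
only a polynomial in $\delta$. Equations (\ref{FO}), (\ref{w}), (\ref{U})
and (\ref{FT}), with $\gamma-2+2\eta=4\alpha$, give (\ref{Fo}) and
(\ref{Fe}). At $K=1/3$, where $\gamma=2$, the pole of (\ref{Fe}) multiplies
$y^2$. It belongs to the background, and the finite part is to be taken.

We next verify that the amplitudes do not vanish. In (\ref{W}), no term is
negative. The term ${\bf r}=(m,0)$ is positive, because both of its path
sums consist of one path. Thus $W>0$ always. For example, $W=2$ at
$\theta=45^\circ$.

The terms of $S$ have both signs. Group the paths by cyclic rearrangement
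of their steps, as in Spitzer's lemma \cite{Sp}. Since $m$ and $n$ are
coprime, each class has $N$ members, and the values
$\kappa_1,\dots,\kappa_N$ at the first $N$ sites of a path are distinct.
The class contributes
$\sum_i\prod_{k\ne i}|\kappa_k-\kappa_i|^{\alpha-1}\sgn(\kappa_k-\kappa_i)$.
At $\alpha=0$ this is, up to sign, the sum of the residues of
$\prod_k(z-\kappa_k)^{-1}$, which is zero. Free electrons thus have no
resonance, as expected. At $\alpha=1$ the class contributes
$1-1+\dots+1=1$ for odd $N$, so that $S=\binom Nm/N$. Since $S$ is an
entire function of $\alpha$, it has at most finitely many zeros in
$0<\alpha<1$. At such an exceptional value, the leading term is given by
(\ref{Fe}).

For the principal series $\tan\theta=2,4,6,\dots$ there are no exceptional
values. Put $n=1$ and $s=1-\alpha$, and label a path by the position $j$
of its step along $z$. For even $m$,
\begin{equation}
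S=\sum_{j=0}^m\frac{(-1)^j}{[\,j!\,(m-j)!\,]^{s}} .
\label{Sm}
\end{equation}
In particular, $S=2^\alpha-1$ for $m=2$. Sums of this type were treated by
de Bruijn \cite{dB} with a contour integral. Let
$p(z)=[\Gamma(1+z)\Gamma(1+m-z)]^{-s}$, with cuts along $z\le-1$ and
$z\ge m+1$. Then $S=\oint p(z)\,dz/(2i\sin\pi z)$, taken around
$0,\dots,m$. The reflection formula gives
$|p(z)/\sin\pi z|=\pi^{-s}|\sin\pi z|^{-\alpha}\prod_{j=0}^m|z-j|^{-s}$.
The contour can therefore be expanded, through rectangles with
half-integer vertical sides, onto the two cuts. They contribute equally by
the symmetry $z\to m-z$. At $z=m+k+u+i0$, with $0<u<1$, the phase of $p$
is $-\pi sk$. Hence
\begin{equation}
S=\frac{2}{\pi^s}\int_0^1\frac{du}{(\sin\pi u)^\alpha}
\sum_{k=1}^\infty\sin(\pi\alpha k)\prod_{j=0}^m(k+u+j)^{-s}.
\label{Sint}
\end{equation}
As a function of $k$, each factor in the product is the Laplace transform
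of a positive function. The product thus equals $\int_0^1\rho^kd\mu(\rho)$
with a positive measure $\mu$. Since
$\sum_{k\ge1}\rho^k\sin\pi\alpha k
=\rho\sin\pi\alpha/(1-2\rho\cos\pi\alpha+\rho^2)>0$, we have $S>0$ for all
$0<\alpha<1$. Interchanging the axes gives the same result for
$\tan\theta=1/2,1/4,\dots$.

The power laws at $T\ll v|\delta|$ persist for unequal charge and spin
velocities. The factor $1/\xi$ in (\ref{G}) then becomes
$(v_\rho\tau-i\nu x)^{-1/2}(v_\sigma\tau-i\nu x)^{-1/2}$, and $v=v_\rho$
in $|\xi|$. The dimensions and Eq.~(\ref{I2}) do not change. The real part
of $G_\nu$ is odd in $\tau$, and its imaginary part has the sign of
$\nu x$. By homogeneity, Eq.~(\ref{I1}) changes only by a positive factor.
The correlator of (\ref{O2}) remains positive. Finally, wrapping the
$\tau$ contour around the cut in the half-plane without poles gives
\begin{equation}
\int d\tau\,G_\nu^2=-\frac{a^{2\alpha}\sin\pi\alpha}
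{2\pi^2|x|^{1+2\alpha}}\int_1^\infty
\frac{(u^2-1)^{-\alpha}\,du}{(1+u)(v_\rho+v_\sigma u)},
\end{equation}
which is negative for all velocities. The exponents, the signs and the
sums $S$ and $W$ are therefore unaffected.

At weak coupling, the singularity at odd $N$ can also be obtained without
expanding in the hopping. Let the interaction be $g_2\rho_+\rho_-$, where
$\rho_\nu$ is the density summed over spin. Then $\alpha=(g_2/2\pi v)^2$ to
lowest order. The hopping multiplies a free propagator by
$\exp[-(i\nu/v)\int\varepsilon({\bf k}-{\bf q}x')dx']$ \cite{GL}, where
$\varepsilon({\bf k})=2t_b\cos k_y+2t_c\cos k_z$ and
${\bf q}=(q_b,-q_c)$. The second-order vacuum diagram has two right-moving
lines, 0 and 1, and two left-moving lines, 2 and 3, with
${\bf k}_0+{\bf k}_3={\bf k}_1+{\bf k}_2$. Their total phase is
\begin{equation}
\Phi=\frac1v\int_{X-x/2}^{X+x/2}
(\varepsilon_1-\varepsilon_0+\varepsilon_3-\varepsilon_2)\,dx',\qquad
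\varepsilon_i=\varepsilon({\bf k}_i-{\bf q}x').
\end{equation}
Opening line 0 gives the self-energy $E({\bf k}_0)$ of an electron at the
Fermi level. For free chains at $T=0$, the time integrals are
$\int d\tau\,G_+^2G_-^2=1/(32\pi^3v|x|^3)$ and
$\int d\tau\,G_+G_-^2=-i\sgn x/(16\pi^2vx^2)$. They enter with the factor
$-2g_2^2e^{-i\Phi}$ in both cases, so that
\begin{equation}
F^{(2)}=-\frac{\alpha v}{2\pi}\int_0^\infty\frac{dx}{x^3}
\langle\cos\Phi\rangle,\qquad
E({\bf k}_0)=\alpha v\int_0^\infty\frac{dx}{x^2}\langle\sin\Phi\rangle' .
\label{F2}
\end{equation}
The averages are over $X$ and the momenta, and the prime means that
${\bf k}_0$ is fixed. Left-moving electrons have the same $E$. The first
formula is the result of Ref.~\cite{Y} per unit length, with its
$g^2=2\alpha$. The harmonic $\cos\delta x$ of $\langle\cos\Phi\rangle$
produces the term $\delta^2\ln|\delta|$ mentioned above.

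To evaluate $E$, put $u_{b,c}=(4t_{b,c}/vq_{b,c})\sin(q_{b,c}x/2)$. At
$X=0$, the momentum average of $e^{-i\Phi}$ is a product of two factors,
one for each axis, of the form
\begin{equation}
e^{iu\cos k}\sum_l(-i)^lJ_l^3(u)e^{ilk}=\sum_ji^jB_j(u)e^{ijk},\qquad
B_j(u)=\sum_lJ_{j+l}(u)J_l^3(u).
\end{equation}
At the magic angle, the average over $X$ retains the harmonics that are
multiples of ${\bf R}$. Therefore
$E({\bf k})=2\sum_{p\ge1}w_p\cos(p\,{\bf k}\cdot{\bf R})$, with
\begin{equation}
w_p=-\alpha v\sin\frac{\pi pN}{2}\int_0^\infty\frac{dx}{x^2}\,
B_{pm}(u_b)B_{pn}(u_c).
\label{wp}
\end{equation}
This is the generated hopping for arbitrary $t_b/\Omega$ and $t_c/\Omega$.
It vanishes for even $N$, as (\ref{C}) requires.

Equation (\ref{wp}) provides an independent check of (\ref{w}). For small
hopping, $B_j\simeq(u/2)^j/j!$. The integral is then done with
$\int_0^\infty x^{-2}\sum_ic_i\sin(k_ix)\,dx=-\sum_ic_ik_i\ln k_i$, which
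holds when $\sum_ic_ik_i=0$. For $n=1$ and even $m$, we find
\begin{equation}
w_1\simeq\alpha\,\frac{t_b^mt_c}{\Omega^m}\,\frac2{m!}
\sum_{j=1}^m(-1)^j\binom{m-1}{j-1}\ln j .
\end{equation}
Expanding (\ref{w}) and (\ref{Sm}) to first order in $\alpha$ gives the
same expression. The limit $\alpha\to0$ of (\ref{Sint}) shows that the
sum is positive. Since (\ref{wp}) is analytic in $t_b$ and $t_c$, it
follows that $w_1\ne0$ at these angles for almost all hopping amplitudes.

The effect of $E$ on the free energy is isolated by power counting. Below
the energy $\Omega$, the free chiral electrons have the hopping vertex
$E({\bf k}-{\bf q}x)$, of dimension 1 and order $g_2^2$. All other
vertices are marginal or irrelevant, and of order $g_2$ or higher. Let
$\omega=\max(T,v|\delta|)$. Up to logarithms, the singular part of a
diagram with $p$ hopping vertices is at most of order $\omega^{2-p}$. It
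can be unbounded as $\omega\to0$ only if $p\ge2$. The vertices $E$ alone
are removed by the phase factor used above, which changes $F$ and
equal-point averages only by local polynomials in $E$. Diagrams with fewer
than two interaction vertices thus have no singular part. The first
unbounded term has two vertices of each kind and is of order $g_2^6$. It
is obtained by replacing $\varepsilon$ with $\varepsilon+E$ in $F^{(2)}$.

For $1/q\ll x\ll v/\omega$, this replacement adds $xD/v$ to $\Phi$, where
$D=E({\bf k}_1)-E({\bf k}_0)+E({\bf k}_3)-E({\bf k}_2)$. At larger $x$,
the detuning or the temperature makes the integral converge. At the magic
angle, $\Phi=\varphi(X+x/2)-\varphi(X-x/2)$ with a periodic function
$\varphi$. The mean of $\cos\Phi$ over $X$ and $x$ is therefore $|I|^2$,
where $I$ is the mean of $e^{i\varphi}$ over a period. Expanding to second
order in $D$, we obtain, with logarithmic accuracy,
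\begin{equation}
F_{\rm res}\simeq\frac{\alpha}{4\pi v}\langle D^2|I|^2\rangle
\ln\frac{\Omega}{\max(T,v|\delta|)} .
\label{F6}
\end{equation}
The coefficient is strictly positive whenever $E\not\equiv0$. Indeed, $D$
and $I$ are analytic in the momenta,
$\langle D^2\rangle=4\langle E^2\rangle$, and $|I|=1$ at
${\bf k}_1={\bf k}_0$. For small hopping, the coefficient tends to
$2\alpha w_1^2/\pi v$, in agreement with the limit $\alpha\to0$ of
(\ref{Fo}). At fixed $t_{b,c}/\Omega$, the term (\ref{F6}) exceeds the
second-order resonance once $\omega$ falls below a constant times
$\alpha\Omega$. For small $g_2$, this happens inside the perturbative
domain $(g_2/v)\ln(\Omega/T)\ll1$. Thus the second-order formula misses
the leading singularity even at weak coupling.

Equations (\ref{Fo}) and (\ref{Fe}) have the form $T^\beta$ times a
function of $y$, with $\beta=2\alpha$ and $\beta=\gamma$, respectively.
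The resonances have an angular width proportional to $T$. Their height
scales as $T^{\beta-1}$ in the torque and as $T^{\beta-2}$ in the specific
heat coefficient $C/T$. The second-order theory corresponds to $\beta=2$,
for which the first quantity vanishes on cooling and the second saturates.
Here, at odd $N$, the resonance in $C/T$ grows on cooling for all $K$
considered, and that in the torque grows for $K>2-\sqrt3$. At even $N$ and
$1/3<K<1$, one has $\sqrt3\le\gamma<2$ and $\Gamma(-\gamma/2)<0$. Then
$F_{\rm res}$ has a minimum at the magic angle, whereas at odd $N$ it has
a maximum. The resonant torques of the two families thus have opposite
signs. For $K=1/2$, the two exponents are $1/4$ and $7/4$. In general,
their difference is $1+K$.

Equations (\ref{Fo}) and (\ref{Fe}) are the first terms of series in the
hopping, whose convergence has not been studied here. They are meant for
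temperatures above the density-wave transition and above
$\Omega|\lambda S|^{1/(1-\alpha)}$, where the generated hopping becomes
strong. Both scales vanish with the hopping. The selection rule
(\ref{C}) needs no anion superstructure, but it does rely on the linear
spectrum and nearest-neighbor hopping of the model. In the (TMTSF)$_2X$
salts, $t_b\gg\Omega$ and the interaction is not weak, so neither
calculation is quantitative for them. The perylene conductors, whose
quantum limit is estimated to lie at 20--25~T \cite{L18}, are closer to
the regime of (\ref{Fo}) and (\ref{Fe}). The fast oscillations in $1/H$,
also treated in Ref.~\cite{Y}, have not been considered.

In conclusion, the magic-angle resonances of the free energy have been
calculated to all orders in the intrachain forward scattering, including
their exponents, amplitudes and temperature dependence. For free
electrons, the paths that connect two chains along the field cancel
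exactly. The interaction destroys this cancellation when $m+n$ is odd, and
a particle-hole symmetry preserves it when $m+n$ is even. The common
second-order singularity $\delta^2\ln|\delta|$ is accordingly replaced by
$|\delta|^{(K+1/K)/2-1}$ in the first family and $|\delta|^{(3K+1/K)/2}$
in the second.

\begin{thebibliography}{99}

\bibitem{N} M. J. Naughton et al., Phys. Rev. Lett. {\bf 67}, 3712 (1991).

\bibitem{L} A. G. Lebed, JETP Lett. {\bf 43}, 174 (1986).

\bibitem{Y} V. M. Yakovenko, Phys. Rev. Lett. {\bf 68}, 3607 (1992);
cond-mat/9205007.

\bibitem{L16} A. G. Lebed, Phys. Rev. B {\bf 94}, 035162 (2016).

\bibitem{L25} {\it Strongly Forbidden Thermodynamic Oscillations in
Quasi-One-Dimensional Conductors}, arXiv:2511.01068.

\bibitem{L96} A. G. Lebed, J. Phys. I (France) {\bf 6}, 1819 (1996).

\bibitem{O} T. Osada, S. Kagoshima and N. Miura, Phys. Rev. B {\bf 46},
1812 (1992).

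\bibitem{LBN} A. G. Lebed, N. N. Bagmet and M. J. Naughton,
cond-mat/0404042.

\bibitem{SCA} S. P. Strong, D. G. Clarke and P. W. Anderson, Phys. Rev.
Lett. {\bf 73}, 1007 (1994); U. Lundin and R. H. McKenzie,
cond-mat/0404528.

\bibitem{LGG} A. Lopatin, A. Georges and T. Giamarchi, Phys. Rev. B
{\bf 63}, 075109 (2001); cond-mat/0008066.

\bibitem{KL} S. E. Korshunov and A. I. Larkin, Phys. Rev. B {\bf 46}, 6395
(1992).

\bibitem{SY} S. L. Sondhi and K. Yang, Phys. Rev. B {\bf 63}, 054430
(2001); cond-mat/0007349.

\bibitem{KML} C. L. Kane, R. Mukhopadhyay and T. C. Lubensky, Phys. Rev.
Lett. {\bf 88}, 036401 (2002).

\bibitem{G} T. Giamarchi, {\it Quantum Physics in One Dimension}
(Clarendon Press, Oxford, 2004).

\bibitem{OPE} K. G. Wilson, Phys. Rev. {\bf 179}, 1499 (1969); R. Guida
and N. Magnoli, Nucl. Phys. B {\bf 471}, 361 (1996).

\bibitem{Sp} F. Spitzer, Trans. Am. Math. Soc. {\bf 82}, 323 (1956).

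\bibitem{dB} N. G. de Bruijn, {\it Asymptotic Methods in Analysis}
(North-Holland, Amsterdam, 1958), Chap.~6.

\bibitem{GL} L. P. Gor'kov and A. G. Lebed, J. Phys. (Paris) Lett.
{\bf 45}, L433 (1984).

\bibitem{L18} A. G. Lebed, arXiv:1805.02758.

\end{thebibliography}

\end{document}
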